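\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{FROM PERFECT FLUID SPHERES TO TRUE BOSON STARS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a static perfect fluid sphere is connected to a boson star by a
family of solutions of the full Einstein--Euler--Klein--Gordon equations. The
equation of state is restricted only by regularity and by a condition at low
pressure. The scalar potential is any $C^2$ potential with a positive mass
term. A regular, asymptotically flat star exists for every central pressure,
every number of nodes, and every central amplitude below the first positive
zero of the potential, with no smallness assumption. These stars contain a
compact connected family joining the fluid seed to a pure boson star, and near
the seed the deformation is unique. The result applies to the Tolman IV,
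Heint IIa and Durg IV, V seeds, for which Viaggiu obtained metrics that only
imitate the anisotropy of a boson star. It also extends the existence theorem
of Bizo\'n and Wasserman from the free field to self-interacting fields and to
mixed fermion-boson stars.
\end{abstract}

\section{Introduction}

A complex scalar field $\Phi=J(r)e^{-i\sigma t}$ is one of the simplest sources
of anisotropic stress. It forms boson stars \cite{Kaup,RB}, in which the
anisotropy $S=P_\perp-P_r$ is non-positive, vanishes at the centre and decays
at large radius. Viaggiu \cite{V} deformed four perfect fluid solutions
(Tolman IV, Heint IIa, Durg IV and Durg V) into spheres with an anisotropy of
this shape, and suggested that boson stars can be reached by perturbing a
perfect fluid. As he noted, the Klein--Gordon equation is not imposed in that
construction.

Much more general ways of producing anisotropic spheres are available, among
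them generating functions \cite{HOD} and gravitational decoupling \cite{Ov}.
They do not decide the question, which requires a decaying solution of the
Klein--Gordon equation with a potential and an equation of state fixed in
advance. Such mixed fermion-boson stars have been computed numerically since
the work of Henriques, Liddle and Moorhouse \cite{HLM}; see
\cite{VA,DG,LP}. The closest rigorous result is due to Bizo\'n and Wasserman
\cite{BW}. For a free field of mass $\mu$ and no fluid, they proved that stars
with any number of nodes exist for each central value of the local frequency
larger than $\mu$. The recent existence theorems of \cite{CS} concern the
nonrelativistic multi-field problem. We know of no earlier existence proof for
asymptotically flat relativistic fermion-boson stars, nor of one for boson stars
of finite amplitude with a general potential.

In this paper we prove both, and we show that the solutions join fluid spheres
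to pure boson stars. The method is shooting from the centre. The hardest part
of \cite{BW} is the study of trial solutions for which $2m/r$ reaches $1$. We
avoid it by stopping the integration when the radial pressure \emph{of the
scalar field alone} vanishes. Until then this pressure decreases and $2m/r$
cannot reach $1$, and no star is lost by stopping. Counting nodes until an
energy changes sign is a classical device for semilinear equations in flat
space \cite{MTW}.

Section 2 contains the field equations and the theorem. In sections 3 and 4 we
study the trial solutions at finite radius and at infinity, and in section 5 we
complete the proof. Section 6 treats the four seeds above and section 7 pure
boson stars. Section 8 gives the conclusions.

\section{General Facts}

We set $8\pi G=1$, take the speed of light as unity, and write
\begin{equation}
ds^2=A(r)\,dr^2+r^2d\Omega^2-B(r)\,dt^2,\qquad
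N=\frac1A=1-\frac{2m}{r},\qquad B(0)=1 .
\end{equation}
The matter consists of a perfect fluid with pressure $p$ and energy density
$\rho(p)$, and of a field with Lagrangian
$-\frac12(\nabla_a\Phi\nabla^a\bar\Phi+U(|\Phi|^2))$. They interact only
through gravity. We make two assumptions.
\begin{itemize}
\item[(F)] The function $\rho(p)$ is positive and locally Lipschitz for $p>0$,
it is bounded near $p=0$, and $\rho(p)/p^{3/4}\to\infty$ as $p\to0$.
\item[(U)] $U\in C^2[0,\infty)$, $U(0)=0$ and $U'(0)=\mu^2$ with $\mu>0$.
\end{itemize}
Condition (F) allows a nonzero surface density, and all polytropes with
adiabatic exponent above $4/3$. We denote by $J_*$ the first positive zero of
$J\mapsto U(J^2)$, with $J_*=\infty$ if there is none.

Put
\[
J=bu,\quad u(0)=1,\qquad \lambda=\sigma^2>0,\quad w=\frac{\lambda}{B},\qquad
V(u)=\frac{U(b^2u^2)}{b^2},
\]
with the continuous extension $V=\mu^2u^2$ at $b=0$. A prime denotes $d/dr$,
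except in $U'$. The radial pressure of the field is $b^2\Pi$, where
\begin{equation}
\Pi=\tfrac12\left(Nu'^2+wu^2-V\right).
\end{equation}
The total energy density, radial pressure and anisotropy are
\begin{equation}\label{matter}
E=\rho+b^2(\Pi+V),\qquad P_r=p+b^2\Pi,\qquad S=-NJ'^2 .
\end{equation}
With $y=r^2P_r$, the field equations are
\begin{gather}
2m'=r^2E,\qquad \frac{rB'}{B}=\frac{1-N+y}{N},\label{ein}\\
(\alpha u')'+qu=0,\qquad \alpha=r^2\sqrt{BN},\quad
q=\alpha A\,\bigl(w-U'(J^2)\bigr),\label{kg}\\
p'=-\frac{B'}{2B}(\rho+p).\label{eul}
\end{gather}
The remaining Einstein equation follows from the Bianchi identity. Regularity
at the centre means $m=O(r^3)$ and $u'(0)=0$.

Let $h(p)=\int_0^pds/(\rho(s)+s)$, which is finite by (F). If $p_c=p(0)$,
equation (\ref{eul}) integrates to
\begin{equation}
h(p)=\chi,\qquad \chi:=h(p_c)-\tfrac12\ln B .
\end{equation}
Thus $p$ and $\rho$ are functions of $\chi$ up to its first zero $R$, the
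surface of the fluid. Beyond $R$ we set $p=\rho=0$. If $p_c=0$, then $R=0$.
Condition (F) gives $h=o(p^{1/4})$, and so
\begin{equation}\label{low}
\rho/\chi^3\to\infty\quad\text{as }\chi\to0^+ .
\end{equation}

The central data range over
\[
\mathcal D=\{(p_c,b):\ p_c\ge0,\ 0\le b<J_*\}\setminus\{(0,0)\}.
\]
A \emph{star} is a regular solution on $[0,\infty)$ with data in $\mathcal D$,
such that $N>0$, $|J|<J_*$, $R<\infty$, the functions $m$ and $\ln B$ have
finite limits, and $u,u'\to0$ at infinity. Its \emph{nodes} are the zeros of
$u$. For $p_c=0$ it is a pure boson star. For $b=0$ its metric is that of the
perfect fluid seed, and $u$ is a bound state of the linear Klein--Gordon
equation on that metric. We give the set of stars the topology of uniform
convergence of $(A,B,u,u')$ on $[0,\infty)$.

\begin{theorem}
Assume (F) and (U), and fix an integer $n\ge0$.
\begin{enumerate}
\item[(i)] For every $(p_c,b)\in\mathcal D$ there is a star with $n$ nodes.
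\item[(ii)] For every continuous path $\gamma:[0,1]\to\mathcal D$ there is a
compact connected set of stars with $n$ nodes whose central data are exactly
the points of $\gamma$. In particular, for any $p_c>0$ and $0<b<J_*$, one such
set contains both the fluid sphere of central pressure $p_c$ and a pure boson
star of central amplitude $b$.
\item[(iii)] For every $p_c>0$ there is $b_0>0$ such that, for $0\le b<b_0$,
the star in (i) is unique and depends continuously on $b$.
\item[(iv)] In every star with $n$ nodes and $b>0$, the pressure $P_r$ is
positive and strictly decreasing, $S\le0$ and $S(0)=0$. The functions
$J,E,P_r,S$ decay exponentially, and the frequency measured at infinity is less
than $\mu$. The weak energy condition holds, and so does the dominant one if
$p\le\rho$.
\end{enumerate}
\end{theorem}

The proof uses four identities. From (\ref{kg}),
\begin{align}
\Pi'&=-\frac{B'}{2B}\left(Nu'^2+wu^2\right)-\frac2rNu'^2,\label{I1}\\
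(B\Pi)'&=-\frac12B'V-\frac2rBNu'^2.\label{I2}
\end{align}
Equations (\ref{eul}) and (\ref{I1}) give
$P_r'=-(E+P_r)B'/(2B)+2S/r$. With $D=1-N+y$ and $z=r^2(E+P_r)$ we therefore
have $rN'=D-z$ and $ry'=2y+2r^2S-Dz/(2N)$. It follows that
\begin{align}
\bigl(\sqrt{AB}\,P_r\bigr)'&=\sqrt{AB}
\left[\frac{2S}{r}-\frac{m(E+P_r)}{r^2N}\right],\label{I3}\\
r\sqrt N\,F'&=2y+2r^2S-\frac{D^2}{2N},\qquad F:=\frac{1+N+y}{\sqrt N}.\label{I4}
\end{align}
Identities like (\ref{I3}) are used in no-hair theorems \cite{PS}, and
functions like $F$ in Buchdahl-type estimates \cite{BR,KS}.

\section{Step 1: Integration from the centre}

The shooting parameter is $a=\Pi(0)>0$, so that $\lambda=V(1)+2a$. For
$\theta=(p_c,b,a)\in\mathcal D\times(0,\infty)$, the \emph{orbit} of $\theta$
is the regular solution on the largest interval $[0,r_*)$ on which
\[
N>0,\qquad |J|<J_*,\qquad \Pi>0 .
\]
On an orbit $V\ge0$, $E\ge b^2\Pi$, $P_r\ge0$ and $E(0)>0$. Hence, for $r>0$,
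\begin{equation}\label{mono}
m>0,\qquad \frac{B'}{B}\ge\frac{2m}{r^2},\qquad
w'<0,\quad \chi'<0,\quad \Pi'<0,\qquad B\Pi\le a .
\end{equation}
Here we used that $u$ and $u'$ never vanish together, by uniqueness for
(\ref{kg}). We write $Z(\theta)\le\infty$ for the number of zeros of $u$ in
$[0,r_*)$.

\emph{Every star is an orbit with $r_*=\infty$.} Indeed, in a star $m>0$ and
$E+P_r\ge0$. By (\ref{I3}), $\sqrt{AB}\,P_r$ is nonincreasing, and it tends to
zero. Thus $P_r\ge0$ and $B'>0$. By (\ref{I1}), $\Pi$ decreases strictly to
zero, so it is positive.

\begin{lemma}\label{local}
The orbit exists and is unique. On compact intervals the solution depends
continuously on $\theta$, and this remains true slightly beyond $r_*$ if the
solution is regular there with $B'>0$. For each compact $K\subset\mathcal D$
there is $a_->0$ such that $r_*<\infty$ and $Z=0$ whenever $(p_c,b)\in K$ and
$a\le a_-$.
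\end{lemma}

\begin{proof}
For $X=(2m/r^2,\ \ln B,\ u,\ \sqrt{BN}u')$ the equations take the form
\begin{equation}\label{volt}
X_i(r)=X_i(0)+\int_0^r(s/r)^{k_i}\,G_i(s,X(s))\,ds,
\end{equation}
with $(k_i)=(2,0,0,2)$ and $X(0)=(0,0,1,0)$. Where $N>0$, the function $G$ is
continuous in the parameters and locally Lipschitz in $(X,\lambda)$. The one
exception is the term $\rho$ at $\chi=0$, where it is only bounded. The kernels
are at most $1$, so Picard iteration and Gronwall's inequality apply as for a
regular equation, except at the surface. Near a surface $R>0$ we have
$\chi'<0$, and we take $\chi$ as the independent variable. Then $\rho$ is a
given bounded function of that variable, the system is Lipschitz in the
unknowns, and the same arguments apply.

Now let $(p_c,b)\in K$ and let $a$ be bounded above. Then $G$ is uniformly
bounded near $X(0)$, and $\lambda$ and $\max(p_c,b)$ are bounded away from
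zero. So there are $r_0,c>0$ such that $u\ge\frac12$, $w\ge c$ and $E\ge c$ for
$r<\min(r_0,r_*)$. On this interval $B'/(2B)\ge cr/6$, and hence
\begin{equation}
\chi\le h(p_c)-cr^2/12,\qquad \Pi\le a-c^2r^2/48 .
\end{equation}
By the first inequality, the interval occupied by the fluid shrinks to the
centre as $p_c\to0$. Its contribution to (\ref{volt}) then tends to zero
uniformly, and Gronwall's inequality gives continuity at $p_c=0$ as well. By
the second, $r_*<r_0$ for small $a$, and then $Z=0$.
\end{proof}

\begin{lemma}\label{stop}
On an orbit,
\begin{equation}\label{bound}
r^2b^2\Pi<3,\qquad A(r)\le2\Bigl(2+\max_{[0,r]}y\Bigr)^2 .
\end{equation}
If $r_*<\infty$, the solution extends regularly past $r_*$, with
$|J(r_*)|<J_*$, $\Pi(r_*)=0$, $\Pi'(r_*)<0$ and $u(r_*)\ne0$. In that case all
nearby orbits have finite $r_*$ and the same $Z$.
\end{lemma}

\begin{proof}
Since $\Pi$ decreases, $r>2m\ge b^2\Pi(r)r^3/3$. Where $N\le\frac12$ we have
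$D^2\ge4(1-N)y\ge4Ny$, so $F'\le0$ by (\ref{I4}). If $N(r)<\frac12$, let
$s<r$ be the last point with $N(s)=\frac12$. Then
$\sqrt{A(r)}\le F(r)\le F(s)\le\sqrt2\,(2+y(s))$. This proves (\ref{bound}).

Let $r_*<\infty$. Since $y\le r_*^2P_r(0)$, the function $A$ is bounded, and so
is $B$ by (\ref{ein}). The function $u$ is bounded too. For $b>0$ this follows
from $\int_0^rs^2NJ'^2ds\le4m<2r$, and for $b=0$ from the linearity of
(\ref{kg}). Finally $Nu'^2\le2a+V$. Thus $G$ is bounded, $X$ has a limit at
$r_*$ with $N>0$ and $B'>0$, and the solution extends.

From $2B\Pi\le2a\le\lambda$ we obtain
\begin{equation}\label{vac}
BV\ge\lambda(u^2-1).
\end{equation}
This excludes $|J(r_*)|=J_*$, where $V=0$ and $u^2>1$. Hence $\Pi(r_*)=0$. If
$u(r_*)$ vanished, so would $u'(r_*)$, which is impossible. Then (\ref{I1})
gives $\Pi'(r_*)<0$. The last assertion follows from Lemma \ref{local}, since
this zero of $\Pi$ and all zeros of $u$ are simple.
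\end{proof}

\section{Step 2: Behaviour at infinity}

From now on $c$ and $C$ denote positive constants that may change from line to
line. The argument for the next lemma is adapted from \cite{RR}.

\begin{lemma}\label{radius}
If $r_*=\infty$, then $R<\infty$, and $A$ and $rB'/B$ are bounded.
\end{lemma}

\begin{proof}
Suppose that $\chi>0$ everywhere. Then $\chi\to0$, since otherwise $\rho\ge c$,
contrary to $2m<r$. From $\chi'\le-m/r^2$ we get $r\chi\ge m(1)$ for $r\ge1$.
Given $L>0$, (\ref{low}) gives $\rho\ge L\chi^3$ for large $r$. As $\chi$
decreases, $m\ge L\chi^3r^3/8$ for large $r$. Hence $(\chi^{-2})'\ge Lr/4$ and
$\limsup(r\chi)^2\le8/L$, a contradiction for large $L$. So $R<\infty$ and
$y\le3+R^2p_c$. Now use (\ref{bound}) and (\ref{ein}).
\end{proof}

When $A$ and $rB'/B$ are bounded, $\alpha$ and $w$ vary on $[r,4r]$ by factors
bounded independently of $r$. Sturm comparison of (\ref{kg}) on $[r,2r]$ with
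an equation with constant coefficients then gives
\begin{equation}\label{osc}
r^2\bigl(w-U'(J^2)\bigr)\to+\infty\quad\Longrightarrow\quad Z=\infty .
\end{equation}

\begin{lemma}\label{decay}
An orbit with $r_*=\infty$ and $Z<\infty$ is a star. Moreover
$0<w_\infty:=\lim w<\mu^2$, the functions $u,u',\Pi$ decay exponentially, and
$uu'<0$ for large $r$.
\end{lemma}

\begin{proof}
(a) \emph{$J\to0$.} We may assume $b>0$. From $2m<r$ we get
$\int_r^{2r}E<2/r$, so $E$ is integrable on $[1,\infty)$. Since
$2E\ge NJ'^2+U(J^2)$ and $A$ is bounded, both $U(J^2)$ and
$|J'|\sqrt{U(J^2)}$ are integrable. The second fact shows that
$\int_0^{J(r)}\sqrt{U(s^2)}\,ds$ converges, so $J$ has a limit in
$[-J_*,J_*]$. By the first fact this limit is $0$ or $\pm J_*$.

Suppose it is $\pm J_*$, finite or not. Then (\ref{vac}) gives $BV\ge c$ for
large $r$, and (\ref{I2}) gives $(B\Pi)'\le-cB'/(2B)$. As $B\Pi>0$, the
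function $B$ is bounded. But then $V$ is bounded away from zero at infinity,
which contradicts its integrability.

(b) \emph{$w_\infty<\mu^2$.} Suppose not. By (\ref{mono}),
$\ln(w(r)/w_\infty)\ge2m(r)/r$, so
\[
w-\mu^2\ge2\mu^2m/r .
\]
Also $J^2+J'^2\le CE$, so for large $r$
\[
J(r)^2\le2\int_{r-1}^r(J^2+J'^2)\,ds\le Cm(r)/r^2 .
\]
Since $U'(J^2)=\mu^2+O(J^2)$, we find $w-U'(J^2)\ge\mu^2m/r$ for large $r$.
By (\ref{osc}), $Z=\infty$, a contradiction.

(c) \emph{Decay.} By (a) and (b) there is $\delta>0$ such that
$V-wu^2\ge\delta^2u^2$ for large $r$. Then $\Pi>0$ implies
$u'^2\ge Nu'^2>\delta^2u^2$. Beyond the last zero of $u$, either $u'/u>\delta$
for all large $r$ or $u'/u<-\delta$ for all large $r$. In the first case
$\Pi'\le-2\delta^2u^2/r$ would make $\Pi$ negative. So the second case holds,
and $|u|\le Ce^{-\delta r}$.

There is $\xi\in(r-1,r)$ with $|u'(\xi)|\le|u(r-1)|$. Therefore
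\begin{equation}\label{tail}
2\Pi(r)\le2\Pi(\xi)\le u(r-1)^2,\qquad Nu'^2\le2\Pi+V .
\end{equation}
Thus $\Pi,u',E,P_r$ decay exponentially. By (\ref{ein}), $m$ converges and
$B'/B=O(r^{-2})$. So $B$ has a finite limit and $w_\infty>0$.
\end{proof}

\begin{lemma}\label{near}
Let $\theta_0$ give a star with $k$ nodes. For each $\theta$ near $\theta_0$,
either $r_*<\infty$ and $Z\in\{k,k+1\}$, or the orbit is a star with $k$ nodes.
These stars depend continuously on $\theta$, and there are $r_1,\delta>0$ such
that all of them satisfy $R<r_1$, and $u\ne0$, $u'/u<-\delta$ on
$[r_1,\infty)$.
\end{lemma}

\begin{proof}
Fix $w_1$ with $w_\infty(\theta_0)<w_1<\mu^2$. Choose $\delta,\eta>0$ such
that $V-w_1u^2\ge\delta^2u^2$ for $|u|\le\eta$ and all nearby $b$. Choose $r_0$
with $\chi(r_0)<0$ and $w(r_0)<w_1$ on the given star. The same inequalities
hold on nearby orbits. These have $y\le3+r_0^2p_c$, so (\ref{bound}) gives a
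common bound $N\ge N_0>0$ on all of $[0,r_*)$.

By Lemma \ref{decay} there is $r_1>r_0$, beyond the last node, at which
\[
|u|<\eta,\qquad uu'<0,\qquad r_1\Pi<\tfrac12\delta\sqrt{N_0}\,\eta^2 .
\]
Nearby orbits satisfy these inequalities too, and have $k$ zeros in $[0,r_1]$.
For $r_1\le r<r_*$, as long as $|u|\le\eta$, we have
$Nu'^2\ge2\Pi+\delta^2u^2>0$. So $u$ is strictly monotone, and by (\ref{I1})
\[
(r\Pi)'\le\Pi-2Nu'^2\le-Nu'^2\le-\delta\sqrt{N_0}\,|uu'| .
\]
To reach $|u|=\eta$, the function $u$ must first pass through zero. On the way
from there to $|u|=\eta$, the quantity $r\Pi$ would drop by at least
$\frac12\delta\sqrt{N_0}\eta^2$ and become negative. Hence $|u|<\eta$ on
$[r_1,r_*)$, and $u$ has at most one more zero.

After such a zero $|u|$ would grow at least exponentially, which forces
$r_*<\infty$. If $r_*=\infty$ there is therefore no further zero,
$u'/u<-\delta$ on $[r_1,\infty)$, and the orbit is a star by Lemma
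\ref{decay}. The estimates (\ref{tail}) are uniform for these stars. Together
with Lemma \ref{local}, they give continuity in the uniform topology.
\end{proof}

\section{Step 3: Building the stars}

Small values of $a$ give no zeros. We now show that large values give
arbitrarily many.

\begin{lemma}\label{large}
For each compact $K\subset\mathcal D$ and each $n$ there is $a_+$ such that
$Z>n$ whenever $(p_c,b)\in K$ and $a\ge a_+$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $Z\le n$, $\lambda\to\infty$ and
$b\to\bar b$. Multiply $r$ and $m$ by $\sqrt\lambda$. The equations keep their
form, with $\lambda$ replaced by $1$ and with $U,\rho,p$ divided by $\lambda$.
The limiting system has $U=0$, no fluid, and $w=1/B$. We claim that its
solution is global, with $\Pi>0$ and infinitely many zeros of $u$. Given the
claim, Gronwall's inequality and Lemma \ref{stop} show that the rescaled orbits
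eventually exist on any given compact interval and converge there to this
solution. This contradicts $Z\le n$.

If $\bar b=0$, the limit is flat space with $u=\sin r/r$, and the claim is
clear. Let $\bar b>0$. The proof of Lemma \ref{stop} applies with $V=0$ and no
restriction on $|J|$. Here $2\Pi=Nu'^2+wu^2$ cannot vanish, so the solution is
global. Moreover $y=r^2E<3$, the functions $A$ and $rB'/B$ are bounded, and
$u^2\le2B\Pi\le1$.

Suppose that $u$ has finitely many zeros, say $u>0$ for large $r$. Then
$\alpha u'$ decreases, so $u$ is eventually monotone and converges. By the
mean value theorem there are $\xi_1\in(r,2r)$ and $\xi_2\in(3r,4r)$ with
$ru'(\xi_i)\to0$ as $r\to\infty$. Integrating (\ref{kg}) between them gives
$\int_{2r}^{3r}\alpha Awu\,ds=o(\alpha(r)/r)$, and hence
\[
r^2w(r)\min_{[2r,3r]}u\to0 .
\]
By monotonicity one of the two points, say $\xi$, has
$u(\xi)\le\min_{[2r,3r]}u$. Consequently
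\[
2r^2\Pi(4r)\le2r^2\Pi(\xi)\le r^2u'(\xi)^2+r^2w(r)u(\xi)\to0 .
\]
So $y=r^2E\to0$. By (\ref{ein}), $m/r\to0$ and $rB'/B\to0$. Then $B=O(r)$ and
$r^2w\to\infty$, and (\ref{osc}) gives a contradiction.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Let $\Sigma_n$ be the set of $\theta$ with $r_*=\infty$ and $Z=n$. By section
3 and Lemmas \ref{decay} and \ref{near}, it parametrizes all stars with $n$
nodes, and it does so continuously. Its complement in
$\mathcal D\times(0,\infty)$ is the disjoint union of
\[
O_+=\{Z>n\},\qquad O_-=\{Z\le n\}\setminus\Sigma_n .
\]
The set $O_+$ is open because the zeros of $u$ are simple. A point of $O_-$
either has $r_*<\infty$ or is a star with $k<n$ nodes. Lemma \ref{stop} in the
first case, and Lemma \ref{near} in the second, show that it is an interior
point. Thus $O_-$ is open and $\Sigma_n$ is closed.

Over a compact $K\subset\mathcal D$, the points with $a\le a_-$ lie in $O_-$
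and those with $a\ge a_+$ lie in $O_+$. Since $[a_-,a_+]$ is connected, (i)
follows. We also see that
\begin{equation}\label{proper}
\Sigma_n\cap\bigl(K\times(0,\infty)\bigr)\ \text{ is compact.}
\end{equation}

For (ii) we use the one-dimensional case of the Leray--Schauder continuation
theorem \cite{LS}: if a continuous function on $[0,1]\times[a_-,a_+]$ is
negative for $a=a_-$ and positive for $a=a_+$, then its zero set contains a
compact connected set that projects onto $[0,1]$. Take $K=\gamma([0,1])$. Let
$T$ be the nonempty closed set of $(s,a)$ with $(\gamma(s),a)\in\Sigma_n$.
Define $g=0$ on $T$, and $g=\pm\operatorname{dist}(\cdot,T)$ where
$(\gamma(s),a)\in O_\pm$. This function is continuous and has the required
signs. The image in $\Sigma_n$ of the resulting connected set proves (ii). For
the last assertion of (ii), take the segment from $(p_c,0)$ to $(0,b)$.
\end{proof}

\begin{proof}[Proof of (iii)]
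Suppose that two different stars with $n$ nodes have the same $(p_c,b)$. Mark
one of them by a tilde and write $\Delta f=\tilde f-f$, with
$\Delta\lambda>0$. The function $W=\tilde u\,\alpha u'-u\,\tilde\alpha\tilde u'$
vanishes at $0$ and at infinity, and
\begin{equation}\label{wr}
W'=u\tilde u\,\Delta q-u'\tilde u'\,\Delta\alpha .
\end{equation}

If $b=0$, the metrics coincide and $W'=\Delta\lambda\,\alpha Au\tilde u/B$.
Suppose $\tilde u$ has no zero inside one of the $n+1$ nodal intervals of $u$.
After changes of sign, both functions are positive there. Then $W$ is strictly
increasing, while $W\ge0$ at the left end and $W\le0$ at the right end. This is
impossible, so $\tilde u$ has at least $n+1$ zeros, a contradiction. Hence
there is exactly one $\theta_0\in\Sigma_n$ over $(p_c,0)$.

Now suppose that such pairs exist along a sequence $b\to0$. By (\ref{proper})
both members tend to $\theta_0$. On each fixed interval $[0,r]$, Gronwall's
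inequality, used as in Lemma \ref{local}, gives $\Delta X=O(\Delta\lambda)$.
The quantities $u,u',\lambda$ enter (\ref{ein}) only through terms with a
factor $b^2$. A second application therefore gives
$\Delta X_1,\Delta X_2=O(b^2\Delta\lambda)$. By (\ref{wr}),
\begin{equation}\label{lim}
\frac{W(r)}{\Delta\lambda}\to I(r):=\int_0^r\frac{\alpha Au^2}{B}\,ds
\qquad(b\to0),
\end{equation}
where the integral is evaluated at $\theta_0$. It is positive and increasing.

We next estimate $W$ from infinity. Take $r\ge r_1$, with $r_1$ and $\delta$
from Lemma \ref{near}; all constants are uniform along the sequence. Both
solutions satisfy $|u(s)|\le|u(r)|e^{-\delta(s-r)}$ for $s\ge r$. Since
$\alpha u'=\int_r^\infty qu\,ds$, with $\alpha\ge cr^2$ and $|q|\le Cr^2$, the
ratio $\psi=u'/u$ is bounded. Put
\[
d=\Delta\lambda+\sup_{r\ge r_1}
\bigl(|\Delta m|+|\Delta B|+|\Delta(J^2)|\bigr)<\infty .
\]
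Then $|\Delta\alpha|+|\Delta q|\le Cdr^2$, and (\ref{wr}) gives
\begin{equation}\label{wtail}
|W(r)|\le Cd\,r^2|u\tilde u|(r).
\end{equation}
As $W/(u\tilde u)=-\alpha\Delta\psi-\tilde\psi\Delta\alpha$, we get
$|\Delta\psi|\le Cd$. Integration from $r_1$ yields
$\bigl|\Delta\ln|u|\bigr|\le Cdr$. It follows that
$|\Delta(u^2)|+|\Delta(u'^2)|\le Cd\,re^{-2\delta r}$, and so
\[
|\Delta(J^2)|+|\Delta E|+|\Delta P_r|\le Cb^2d\,re^{-2\delta r}.
\]
By (\ref{ein}), $2\Delta m'=r^2\Delta E$ and
$|\Delta(B'/B)|\le C(|\Delta m|/r^2+r|\Delta P_r|)$. At $r_1$ both $\Delta m$
and $\Delta B$ are $O(b^2\Delta\lambda)$. Hence $|\Delta m|+|\Delta B|\le Cb^2d$
for all $r\ge r_1$.

Thus $d\le\Delta\lambda+Cb^2d$, and $d\le2\Delta\lambda$ for small $b$. Now
(\ref{lim}) and (\ref{wtail}) give $I(r)\le Cr^2e^{-2\delta r}$ for all
$r\ge r_1$. This is impossible for a positive increasing function. So the star
is unique for small $b$, and its continuity in $b$ follows from
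(\ref{proper}).
\end{proof}

\begin{proof}[Proof of (iv)]
The statements on $P_r$, $S$, the decay and the frequency $\sqrt{w_\infty}$
follow from (\ref{matter}), (\ref{mono}) and Lemma \ref{decay}. The energy
conditions follow from $E\ge0$, $P_\perp\le P_r$ and
\[
E+P_\perp=\rho+p+wJ^2,\qquad E-P_r=\rho-p+U(J^2).\qedhere
\]
\end{proof}

\section{Example 1: Tolman IV and related seed solutions}

Consider any regular perfect fluid ball of radius $R$ whose density $E_0$ and
pressure $P_0$ are smooth functions of $r^2$, with $E_0>0$ on $[0,R]$, $P_0>0$
on $[0,R)$ and $P_0(R)=0$. By (\ref{ein}) and (\ref{eul}), $dP_0/d(r^2)<0$ on
$[0,R]$. Hence $E_0=\rho(P_0)$, with $\rho$ smooth and positive on
$[0,P_0(0)]$. Extended by a constant to higher pressures, $\rho$ satisfies (F).
The theorem therefore applies to \emph{every} such seed, with its own equation
of state, whatever its compactness.

The four seeds of \cite{V} have $B$ proportional to $(1+\kappa r^2)^j$, with
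$\kappa>0$ and $j=1,3,4,5$ for Tolman IV, Heint IIa, Durg IV and Durg V
respectively \cite{DL}. Their surface density is automatically positive. To
see this, put $\varphi=rB'/B=2j\kappa r^2/(1+\kappa r^2)$ and differentiate the
relation $N(1+\varphi)=1+y$. At $r=R$ we have $y=0$,
$ry'=-\varphi R^2E_0/2$ and $rN'=1-N-R^2E_0$. This gives
\[
R^2E_0(R)=\frac{2}{2+\varphi}
\left(\varphi+\frac{R\varphi'}{1+\varphi}\right)\bigg|_{r=R}>0 .
\]
So, whenever its interior density and pressure are positive, each of these
seeds is joined to a pure boson star by a connected family of stars. This
holds for every potential satisfying (U) and every $n$. Along the unique
initial branch at fixed $p_c$,
\[
S=-b^2\,\frac{u_n'^{\,2}}{A_0}+o(b^2)\quad\text{uniformly in }r,
\]
where $A_0$ is the seed's metric coefficient and $u_n$ is its bound state with
$n$ nodes.

Two conditions imposed on ordinary matter in \cite{V} must be given up when
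$b>0$. The exterior is never exactly Schwarzschild, because
$E+P_r\ge NJ'^2+wJ^2>0$ everywhere. Also
$P_\perp=\frac12b^2(wu^2-V-Nu'^2)$ is negative at large radius, by part (c) of
the proof of Lemma \ref{decay}.

\section{Example 2: Pure boson stars}

For $p_c=0$ the theorem gives ground states and all excited states for the
usual potentials. With $x=|\Phi|^2$ and positive constants $g,v,f$, the ranges
of the central amplitude are as follows.
\begin{center}
\begin{tabular}{lll}
Field & $U(x)$ & Amplitudes\\ \hline
free & $\mu^2x$ & $0<b<\infty$\\
repulsive quartic & $\mu^2x+gx^2$ & $0<b<\infty$\\
attractive quartic & $\mu^2x-gx^2$ & $0<b<\mu/\sqrt g$\\
solitonic & $\mu^2x(1-x/v^2)^2$ & $0<b<v$\\
axion-like & $2\mu^2f^2\bigl(1-\cos(\sqrt x/f)\bigr)$ & $0<b<2\pi f$
\end{tabular}
\end{center}

The existence assertion of \cite{BW} is a consequence. It states that for
$U(x)=x$, every $n$ and every $\lambda_1>1$ there is a pure boson star with $n$
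nodes and $\lambda=\lambda_1$. By (ii), it is enough to show that all such
stars with $n$ nodes have $\lambda<\lambda_1$ for small $b$, and
$\lambda>\lambda_1$ for large $b$.

If $b\to0$ with $\lambda\ge\lambda_1$, rescale as in Lemma \ref{large}. A
subsequence converges to flat space with $u=\sin(kr)/(kr)$, where
$k^2=1-\lim\lambda^{-1}>0$. This solution has $\Pi>0$ and infinitely many
zeros, a contradiction.

For large $b$, note that $\lambda>1$, that $A\le50$ by (\ref{bound}), and that
$Nu'^2\le\lambda+u^2$. So $|u'|\le10\sqrt\lambda$ wherever $|u|\le1$. Thus
$u\ge\frac12$ and $E\ge b^2/8$ up to $r=1/(20\sqrt\lambda)$. At that radius
$2m<r$ gives $\lambda>b^2/9600$, as required.

\section{Conclusions}

The suggestion of \cite{V} holds as a statement about equilibrium solutions,
and it is not tied to particular seeds. Under (F) and (U), every fluid sphere
has a unique small bosonic deformation for each small central amplitude and
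each number of nodes, at fixed central pressure. It also belongs to a connected
family of solutions that reaches a pure boson star. The shooting construction
captures all stars with finitely many nodes. Since (\ref{I3}) forces $P_r\ge0$
in every star, the gravastar profiles of \cite{V}, which have $P_r(0)<0$,
cannot be realized by this matter with $|J|<J_*$.

The solutions are not given in closed form. Away from the seed we have proved
connectedness, but neither uniqueness nor that the family is a smooth curve.
Amplitudes $b\ge J_*$ and anisotropic seeds are not covered. Finally, the
family is not a time evolution, since the conserved boson number changes along
it, and we make no claim about stability.

\end{document}
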